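\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\bproof}{\paragraph{Proof.}}
\newcommand{\eproof}{~~~$\square$\medskip}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\sD}{{\mathcal{D}}}

\begin{document}
\title{A Short Proof of the Exponential Bound on\\ Reidemeister Moves for Unknotting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hass and Lagarias proved that an $n$-crossing diagram of the unknot can be made trivial with at most $2^{c_1n}$ Reidemeister moves. They also proved that an unknot in the 1-skeleton of a 3-manifold with $t$ tetrahedra can be shrunk to a triangle with at most $2^{c_2t}$ elementary moves. We give a short proof of both results, with explicit constants, which assumes no theorem of normal surface theory. A pigeonhole argument splits any very large normal disk into a red surface and a blue surface. A lemma on cutting and regluing a disk then shows that the disk was not minimal.
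\end{abstract}

{\em Keywords}: unknot, Reidemeister move, elementary move, normal surface, Dirichlet approximation

\section{Introduction}

By Reidemeister's theorem, every diagram of the unknot can be changed by finitely many local moves into the {\em trivial diagram}, a loop without crossings. The theorem does not say how many moves are required. Hass and Lagarias \cite{HL} gave the following answer, and Galatolo \cite{Gal} independently announced a result of the same kind.

\begin{theorem}\label{thm1}
There is a constant $c_1$ with the following property. If $\sD$ is a diagram of the unknot with $n\ge1$ crossings, then some sequence of at most $2^{c_1n}$ Reidemeister moves takes $\sD$ to the trivial diagram.
\end{theorem}

Our proof gives $c_1=4\cdot10^6$, where \cite{HL} has $10^{11}$. It also yields their companion result on elementary moves, which are defined in \S2.

\begin{theorem}\label{thm2}
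There is a constant $c_2$ with the following property. Let $M$ be a compact 3-manifold triangulated with $t$ tetrahedra, and let $K$ be an unknot in the 1-skeleton, disjoint from $\partial M$. Then some sequence of at most $2^{c_2t}$ elementary moves takes $K$ to a triangle lying in one tetrahedron.
\end{theorem}

Here we get $c_2=10^4$ in place of $10^7$, and $M$ need not be orientable.

The proof in \cite{HL} has three main parts. It quotes the theorem that the knot exterior contains a fundamental normal disk \cite{Hak,JT}. It bounds the size of fundamental surfaces by integer linear algebra \cite{HLP}. Finally, it makes a long count of the moves that carry the knot to the boundary of this disk. The closest earlier simplification is due to Suh \cite{Suh1}. He removes the third part by setting up a normal form for surfaces with boundary in the 1-skeleton, with up to 148 disk types in a tetrahedron, and he carries out the first two parts in that setting. His constants are smaller than ours. Lackenby \cite{Lac1} combined normal surfaces with Dynnikov's arc presentations \cite{Dyn} to prove the far stronger bound $(236n)^{11}$, and has since found a polynomial bound for each link type \cite{Lac2}. Those proofs are much longer. Our aim is only a simple proof of the two theorems above.

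We replace the first two parts by a single direct argument, Theorem~\ref{core}. It uses no matching equations, Hilbert bases, Euler characteristics or irreducibility. The disk it produces crosses each meridian of a fixed family just once, so the third part reduces to forming cones. We take for granted only basic $PL$ topology \cite{RS} and F\'ary's theorem on straight-line drawings.

The paper is arranged as follows. In \S2 we slide a knot across a triangulated disk. The main argument is in \S3. In \S4 we use it to span an unknot by a disk with few triangles, and in \S5 we deduce Theorem~\ref{thm2}. In \S6 we count Reidemeister moves, and in \S7 we deduce Theorem~\ref{thm1}.

{\bf Note:} The outer plan, which is to triangulate, find a small disk, slide across it and project, is that of \cite{HL}. Lemma~\ref{normal} is a form of the normalization of Kneser and Haken \cite{Kne,Hak}. The two regluings in \S3 are the inverse of Haken's regular exchange and his irregular exchange. Playing these against minimality is the method of \cite{Hak,Sch,JO,JT}. In particular, Jaco and Tollefson \cite{JT} already ask whether the two subdisks cut off by an exchange band lie on the same side of it; see also \cite{Suh2}. Rounding by simultaneous approximation is a known device in integer programming \cite{FT}, and our condition on meridians is akin to the boundary restrictions of \cite{Suh1}. What we believe to be new is the coloring of Lemma~\ref{color}, for which only parallel pieces cross, and the use of Lemma~\ref{reglue} to settle every case of the exchange argument.

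\section{Elementary moves across a disk}

In this section we define elementary moves and relate them to spanning disks. All triangulations are simplicial, and all surfaces and maps are $PL$.

An {\em elementary move} on a polygonal knot in $M$ is one of the following operations or its inverse, performed within one tetrahedron.
\begin{enumerate}
\item[(1)] Insert a vertex into an edge.
\item[(2)] Let $ab$ be a straight segment of the knot with one vertex in its interior, and let $abc$ be a flat triangle that meets the knot exactly in $ab$. Replace $ab$ by the two edges $ac$ and $cb$.
\end{enumerate}
An {\em unknot} is a knot that such moves can take to a triangle in a tetrahedron. An unknot in the interior of $M$ bounds an embedded disk in the interior of $M$, and this is the only property of unknots that we use. We pass back from disks to moves by the following classical fact.

\begin{lemma}\label{shell}
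In a triangulated disk $\Delta$ with more than one triangle, some triangle intersects $\partial\Delta$ in a set that is exactly one edge or exactly two edges. Removing this triangle leaves a disk.
\end{lemma}

\bproof
Suppose there is no such triangle. Then every triangle with an edge on $\partial\Delta$ has its third vertex on $\partial\Delta$, and its removal leaves two subdisks joined at that vertex. Let $\Delta'$ be a smallest subdisk arising in this way. It contains a triangle with an edge on $\partial\Delta$. One of the two subdisks left by that triangle lies in $\Delta'$ and is smaller, a contradiction.
\eproof

Thus the boundary of a disk with $T$ triangles shrinks to a single triangle in $T-1$ {\em slides}. Each slide replaces one side of a triangle by the other two, or two sides by the third.

\section{Minimal disks have few pieces}

In this section $X$ is a compact 3-manifold triangulated with $s$ tetrahedra. Surfaces are properly embedded in $X$, miss its vertices, and are transverse to its edges and faces. The {\em nodes} of a surface $F$ are the points where it meets the edges of $X$, and $V(F)$ is the set of nodes. A {\em fold} of $F$ is an arc of intersection with a face that has both ends on the same edge.

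A surface is {\em normal} if it meets each tetrahedron in disks, called {\em pieces}, each of which is a triangle cutting off one vertex or a quadrilateral separating two vertices from the other two. The pieces in one tetrahedron that divide its vertices in the same way form a {\em stack}. Quadrilaterals of different kinds in a tetrahedron must intersect, so there are at most $5s$ stacks. The main result of the section is the following.

\begin{theorem}\label{core}
Let $D_0$ be a disk in $X$ that meets some edge of $\partial X$ in exactly one point $p$. Then there is a normal disk $D$ with $p\in V(D)\subseteq V(D_0)$ in which every stack has at most $6^{5s}$ pieces.
\end{theorem}

Call a disk $D$ with $p\in V(D)\subseteq V(D_0)$ {\em minimal} if no disk $D'$ satisfies $p\in V(D')\subsetneq V(D)$. Minimal disks exist because $V(D_0)$ is finite. We need three lemmas.

\begin{lemma}\label{normal}
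A minimal disk $D$ has no fold, and there is a normal disk with the same nodes as $D$.
\end{lemma}

\bproof
The 2-skeleton of $X$ meets $D$ in a graph. Let $\Gamma$ be the component containing $\partial D$. Since $\Gamma$ is connected, it cuts $D$ into disks, each bounded by a curve of $D\cap\partial\tau$ for some tetrahedron $\tau$. Replace these by disjoint disks inside the respective tetrahedra, obtained by pushing in disks that the curves bound on the spheres $\partial\tau$. The result is an embedded disk $D'$ which meets the 2-skeleton exactly in $\Gamma$. By minimality $V(D')=V(D)$, so any fold of $D$ is a fold of $D'$.

Suppose that some curve of $D'\cap\partial\tau$ meets an edge $e$ more than once. Among the pairs of nodes on $e$ that lie on a common curve of $D'\cap\partial\tau$, take a closest pair $u,v$. Neither is $p$, which is alone on its edge. Any other curve separates $\partial\tau$, so it crosses the segment $uv$ an even number of times, and hence not at all. Join $u$ to $v$ by an arc $\alpha$ through the disk of $D'\cap\tau$ containing them. Then $\alpha\cup uv$ lies on the boundary of one of the balls into which $D'$ cuts $\tau$, and bounds a disk $E$ inside that ball.

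If $e\not\subset\partial X$, push $D'$ across $E$. If $e\subset\partial X$, cut $D'$ along $\alpha$, attach a parallel copy of $E$ to each half, and keep the half containing $p$. In either case we get a disk through $p$ that has lost $u$ and $v$ and gained no node. This contradicts minimality.

So each curve of $D'\cap\partial\tau$ meets each edge at most once, and there is no fold. Such a curve lies in $\Gamma$, so it meets some edge. It crosses exactly those edges of $\tau$ whose ends it separates. It therefore bounds a triangle or a quadrilateral, and $D'$ is normal.
\eproof

A stack of $x$ pieces meets each of three or four edges in $x$ consecutive nodes. We call these sets of nodes the {\em runs} of the stack. A 2-coloring of the nodes is {\em balanced} if, for each stack, all of its runs have the same number of nodes of each color.

\begin{lemma}\label{color}
If a normal surface has a stack with more than $6^{5s}$ pieces, then its nodes have a balanced coloring in red and blue that uses both colors.
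\end{lemma}

\bproof
Let the stacks have $x_1,\dots,x_m$ pieces, where $m\le5s$ and $x_1>6^{m}$. We use Dirichlet's argument. Divide $\RR^m/\mathbb{Z}^m$ into $6^m$ half-open cubes of side $1/6$. Two of the points $\frac{j}{x_1}(x_1,\dots,x_m)$, for $j=0,\dots,6^m$, lie in the same cube. Subtracting them gives an integer $q$ with $1\le q\le6^m$, and integers $y_i$, such that
\[
|\epsilon x_i-y_i|<\tfrac16\quad(1\le i\le m),\qquad\mbox{where }\ \epsilon=q/x_1\in(0,1).
\]
Put $\rho(k)=\lfloor\epsilon k+\frac12\rfloor$. Number the nodes on each edge $1,2,\dots$ from one end. Color the $k$-th node blue if $\rho(k)>\rho(k-1)$, and red otherwise. Then exactly $\rho(k)$ of the first $k$ nodes are blue.

The stacks of a tetrahedron divide the nodes on any of its edges into at most three runs. If $k$ is a sum of at most three of the $x_i$, then $\rho(k)$ is the sum of the corresponding $y_i$, because the total error is less than $1/2$. Hence every run of the $i$-th stack has exactly $y_i$ blue nodes. Both colors occur, since $y_1=q$ and $0<q<x_1$.
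\eproof

The last lemma is two-dimensional. Let $D$ be a disk with $p\in\partial D$, and let $C$ be a finite disjoint union of interior circles and properly embedded arcs in $D$, missing $p$. Each component of $C$ separates $D$ into a {\em near} side, which contains $p$, and a {\em far} side. Cutting along $C$ turns each component into a near copy and a far copy.

\begin{lemma}\label{reglue}
Cut $D$ along $C$, and glue the near copies to the far copies by homeomorphisms, in any one-to-one matching. Then the component of the new surface that contains $p$ is a disk.
\end{lemma}

\bproof
Call the components of the cut surface {\em patches}. The patch containing $p$ has no far copy, and every other patch has exactly one. Each patch is a disk with holes, the holes being bounded by its near circles. Fill the holes with temporary disks.

Start with the filled patch containing $p$. As long as the surface built so far has an unglued near copy, attach the filled patch that carries the matching far copy. This patch is new, because no patch already used has an unglued far copy. Each step either attaches a disk along a boundary arc or puts a disk in place of a temporary disk. So we have a disk at every stage. When the process stops, no unglued copy or temporary disk remains, and we have built the component containing $p$.
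\eproof

\paragraph{Proof of Theorem~\ref{core}.}
By Lemma~\ref{normal} there is a minimal disk $D$ that is normal. Suppose that one of its stacks has more than $6^{5s}$ pieces, and color its nodes as in Lemma~\ref{color}.

\medskip
{\em Step 1: A red surface and a blue surface.}
The $x$ pieces of a stack and the regions between them fill a prism $P\times[1,x]$. Here $P$ is a triangle or a square, and the pieces are the levels $P\times\{k\}$ for $k=1,\dots,x$. Choose these coordinates first on the edges, then on the faces, then inside the tetrahedra. In this way prisms that meet along a face have the same product structure there, up to a shift or reversal of the height.

Fix a stack and a color, and take the $j$-th lowest node of that color in each run. Since the coloring is balanced, this gives a height at every corner of $P$, or at none. Interpolate these heights linearly over $P$, or over the two halves cut by a fixed diagonal if $P$ is a square. Call the graph of this function a {\em sheet} of that color. The prism contains $x$ sheets in all, and sheets of the same color are disjoint.

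The sheets match across faces. Indeed, consider the arcs cutting off the corner $a$ of a face $abc$, and count nodes from $a$. By balance, the sheets of one color join the $j$-th node of that color on $ab$ to the $j$-th on $ac$, whichever adjacent tetrahedron we use. So the sheets form two embedded surfaces $R$ and $B$, whose nodes are the red nodes and the blue nodes of $D$ respectively.

A red sheet and a blue sheet in one prism have different heights at each corner. So they cross transversely, in arcs that end on the sides of the prism. Thus $R\cap B$ is a disjoint union of curves, each of which meets a face of $X$.

\medskip
{\em Step 2: Two ways to reglue $D$.}
In each prism, list the heights of the sheets over $z\in P$ in order, as $h_1(z)\le\dots\le h_x(z)$. The rule $(z,k)\mapsto(z,h_k(z))$ defines a continuous map of $D$ onto $R\cup B$. It is one-to-one, except that it identifies $(z,k)$ with $(z,k+1)$ when $h_k(z)=h_{k+1}(z)$. No three sheets meet, so the identified points form a disjoint union $C$ of circles and properly embedded arcs in $D$. It contains no node. The vertical segments joining identified points sweep out disjoint {\em bands}, one for each curve of $R\cap B$, which meet $D$ only in $C$.

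\begin{figure}[hbtp]
\centering
\begin{picture}(300,50)(0,-16)
\put(0,0){\line(1,0){80}}\put(0,30){\line(1,0){80}}
\multiput(40,0)(0,6.5){5}{\line(0,1){4}}
\put(40,-12){\makebox(0,0){$D$ and a band}}
\put(110,0){\line(1,0){25}}\put(110,30){\line(1,0){25}}
\put(135,0){\line(1,1){30}}\put(135,30){\line(1,-1){30}}
\put(165,0){\line(1,0){25}}\put(165,30){\line(1,0){25}}
\put(150,-12){\makebox(0,0){crossing}}
\put(220,0){\line(1,0){35}}\put(220,30){\line(1,0){35}}
\put(255,0){\line(0,1){30}}\put(265,0){\line(0,1){30}}
\put(265,0){\line(1,0){35}}\put(265,30){\line(1,0){35}}
\put(260,-12){\makebox(0,0){surgery}}
\end{picture}
\caption{The two regluings, in cross-section.}
\label{fig}
\end{figure}

Locally a band has a left and a right side, and an upper and a lower boundary curve. After cutting $D$ along these curves we can reglue in two new ways, shown in Figure~\ref{fig}. Neither depends on the local choice of names.

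{\em Crossing} glues upper left to lower right, and lower left to upper right. Red and blue exchange their vertical order at a curve of $R\cap B$. So crossing at every band gives the abstract disjoint union of $R$ and $B$.

{\em Surgery} glues upper left to lower left, and upper right to lower right. Surgery at one band can be performed in $X$, by running alongside the band. It gives an embedded surface $D^*$ with $V(D^*)=V(D)$, and this surface has a fold. To see the fold, take a face that the band meets, and a family of parallel arcs of $D$ in this face that it touches. These arcs all end on a common edge $e$. Among the vertical segments of the band joining arcs of this family, choose one nearest to $e$ in the product coordinates. Surgery connects the two arcs at its ends into an arc from $e$ back to $e$.

\medskip
{\em Step 3: One of the regluings gives a disk.}
At each end of a vertical segment of a band, the near side of $C$ is either the left or the right. Whether the two ends agree is locally constant, so it is constant on each band.

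Suppose that they agree on every band. Then crossing glues near copies to far copies. By Lemma~\ref{reglue}, the component of $R$ or $B$ that contains $p$ is a disk. Its nodes all have one color, so they form a proper subset of $V(D)$. This contradicts minimality.

Suppose instead that they disagree on some band. Then surgery at that band glues near copies to far copies. Apply Lemma~\ref{reglue} to the part of $C$ on this band. It shows that the component of $D^*$ containing $p$ is a disk. By minimality this disk contains every node of $D$. It is therefore minimal itself, and it contains the fold. This contradicts Lemma~\ref{normal}.
\eproof

\paragraph{Remark.}
A normal surface can be straightened, with its nodes fixed, so that each piece consists of one or two flat triangles. For a triangular piece use the convex hull of its corners. For a quadrilateral separating the edge $ab$ from the edge $cd$, use the frontier, in the tetrahedron, of the convex hull of $ab$ and the four corners. With $ab$ chosen once for each stack, these pieces are disjoint.

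\section{Extending the disk to the knot}

In this section we apply Theorem~\ref{core} to the exterior of $K$. Bounds of the following form were first obtained in \cite{HLT} and \cite{Suh1}.

\begin{theorem}\label{span}
Let $M$ and $K$ be as in Theorem~\ref{thm2}. Then a subdivision of $K$ bounds an embedded triangulated disk $\Delta$ with at most $2^{7500t}$ triangles, each of which is flat and lies in a tetrahedron of $M$.
\end{theorem}

\bproof
Let $M'$ and $M''$ be the first and second barycentric subdivisions. Let $v_1,\dots,v_r$ be the vertices of $M'$ along $K$, indexed mod $r$. Only consecutive ones are adjacent in $M'$. The star $N_i$ of $v_i$ in $M''$ is the 3-cell dual to $v_i$, and is the cone from $v_i$ over the sphere $\partial N_i$. Two of these balls meet only if they are consecutive. The intersection $N_i\cap N_{i+1}$ is the disk dual to the edge $v_iv_{i+1}$. It is the cone from the midpoint $m_i$ of that edge over a circle $\mu_i$ in the 1-skeleton of $M''$.

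The union $N$ of the $N_i$ is a regular neighborhood of $K$. It is a solid torus, since $K$ bounds a disk, and the $\mu_i$ are disjoint meridians. The closure $X$ of $M\setminus N$ is triangulated with $s\le576t$ tetrahedra.

Take any disk spanning $K$ in the interior of $M$. Some regular neighborhood of $K$ meets it in a collar of its boundary. By the uniqueness of regular neighborhoods \cite[Chapter~3]{RS}, we may assume that this neighborhood is $N$. Deleting the collar leaves a disk $D_0$ in $X$ whose boundary is parallel to $K$ in $N$. This boundary has intersection number $\pm1$ with a meridian. So after an isotopy $D_0$ is in general position and $\partial D_0$ crosses each $\mu_i$ exactly once. Let $p$ be the crossing with $\mu_1$.

Let $D$ be the disk given by Theorem~\ref{core}, straightened as in the remark above. The curve $\partial D\subset\partial N$ crosses $\mu_1$ once and each other $\mu_i$ at most once. Since $\mu_i$ and $\mu_1$ together bound an annulus in $\partial N$, the numbers of crossings have the same parity. So $\partial D$ crosses each $\mu_i$ at exactly one point $p_i$.

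On the sphere $\partial N_i$, consider the embedded arc that runs straight from $m_{i-1}$ to $p_{i-1}$, along $\partial D$ to $p_i$, and straight to $m_i$. Cone this arc to $v_i$. Consecutive cones meet exactly in the segments $m_ip_i$, so together they form an embedded annulus in $N$ from $\partial D$ to $K$. Let $\Delta$ be the union of this annulus and $D$.

The disk $D$ has $w\le5s\cdot6^{5s}$ pieces, and so at most $2w$ triangles. Its boundary has $\ell$ segments, where $r\le\ell\le4w$. The annulus has $\ell+2r\le12w$ triangles. The total is at most
\[
14w\le70\cdot576t\cdot6^{2880t}\le2^{16t}\cdot2^{7445t}\le2^{7500t}.\qquad\square
\]

\section{Proof of Theorem~\ref{thm2}}

Let $\Delta$ be the disk of Theorem~\ref{span}, with $T$ triangles. At most $3T$ moves of type (1) insert the vertices of $\partial\Delta$ into $K$. By Lemma~\ref{shell}, a further $T-1$ slides reduce the knot to a triangle in one tetrahedron. Each slide is a move (1) followed by a move (2), or the inverse of such a pair. So fewer than $5T\le2^{10^4t}$ elementary moves suffice.
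\eproof

\section{Reidemeister moves across a disk in $\RR^3$}

In this section we count the Reidemeister moves that appear when slides are projected to the $xy$-plane. Call a triangulated disk in $\RR^3$ {\em generic} if its triangles are flat and the coordinates of its vertices are algebraically independent. Its 1-skeleton then has a regular projection in which no two edges are parallel.

\begin{lemma}\label{project}
Let $\Delta$ be a generic embedded disk in $\RR^3$ with $T$ triangles. Then the diagram of $\partial\Delta$ can be made trivial with at most $9T^3$ Reidemeister moves.
\end{lemma}

\bproof
The 1-skeleton of $\Delta$ has at most $3T$ vertices and at most $3T$ edges. Call the vertices and crossings of its projection {\em special points}. There are at most $3T+\binom{3T}{2}\le9T^2$ of them. A triangle has a trivial diagram, so by Lemma~\ref{shell} it is enough to show that a slide costs at most one move for each special point.

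Since moves are reversible, we may assume that the slide replaces $ab$ by $ac\cup cb$. For $0\le\lambda\le1$ put $a_\lambda=(1-\lambda)a+\lambda c$ and $b_\lambda=(1-\lambda)b+\lambda c$. Replacing $ab$ by the path $a\,a_\lambda b_\lambda\,b$ gives an isotopy that performs the slide. The projection of the segment $a_\lambda b_\lambda$ sweeps once over the projected triangle, and is never parallel to an edge of the rest of the knot.

The diagram changes only when this segment passes a special point, and only near that point. At $a$ or $b$ a kink may appear, which is a move of type~I. At any other vertex, or at a crossing on $ac$ or $bc$, a corner may pass across a strand. This is a move of type~II or a planar isotopy. At a crossing of two stationary edges of the knot there is a move of type~III. Nothing else can occur.
\eproof

\section{Proof of Theorem~\ref{thm1}}

We first place the knot in a triangulated ball with $O(n)$ tetrahedra, following the idea of \cite{HL,HLP}. We use F\'ary's theorem \cite{Far}: a plane graph without loops or multiple edges is isotopic in the plane to one whose edges are straight segments.

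Put two new vertices on each of the $2n$ edges of $\sD$, and straighten the resulting graph. Inside a small circle about each crossing, replace the two strands by the chords with the same ends. We now have a polygonal drawing of $\sD$ with $9n$ vertices, crossings included. Each strand goes straight through each crossing, and no two crossings are adjacent. Enclose the drawing in a large triangle $\Sigma$, and extend it to a triangulation of $\Sigma$ without further vertices. This has $18n+1$ triangles.

Let $M=\Sigma\times[0,3]$, and write $u_h$ for the point at height $h$ over $u$. Order the vertices of $\Sigma$ so that the crossings come last. For each triangle with vertices $u<v<w$, and for $h=0,1,2$, divide the prism $uvw\times[h,h+1]$ into the three tetrahedra
\[
u_hv_hw_hw_{h+1},\qquad u_hv_hv_{h+1}w_{h+1},\qquad u_hu_{h+1}v_{h+1}w_{h+1}.
\]
This triangulates $M$ with $t=9(18n+1)\le171n$ tetrahedra. Whenever $u<v$ are adjacent, $u_1v_2$ is an edge.

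Lift the drawing to height 1, except that at each crossing $v$ the upper strand passes through $v_2$. This gives a knot $K$ with diagram $\sD$, lying in the 1-skeleton and in the interior of $M$. It bounds a disk in $\RR^3$, because $\sD$ is a diagram of the unknot. Since $M$ is a ball, this disk can be moved into the interior of $M$ with $K$ fixed. Theorem~\ref{span} now gives a disk $\Delta$ spanning $K$ with $T\le2^{7500\cdot171n}$ flat triangles.

Move the vertices of $\Delta$ slightly to make it generic. It stays embedded. Its boundary still has the diagram $\sD$, because the two strands at each crossing were straight and transverse in the projection. By Lemma~\ref{project}, the number of Reidemeister moves needed to make $\sD$ trivial is at most
\[
9T^3\le9\cdot2^{3847500\,n}\le2^{4\cdot10^6n}.\qquad\square
\]

\paragraph{Remark.}
Spanning disks can require exponentially many triangles \cite{HST}. So sliding across a disk one triangle at a time cannot give the polynomial bound of \cite{Lac1}.

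\end{document}
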